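\documentclass[a4paper,10pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=*,itemsep=2pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\subset}{\subseteq}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title[Three monochromatic cycles: a short proof]{Three monochromatic cycles partition a 2-edge-coloured graph of minimum degree $2n/3+o(n)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

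\begin{document}

\begin{abstract}
Allen, B\"ottcher, Lang, Skokan and Stein proved that every red and blue edge-coloured graph with $n$ vertices and minimum degree at least $2n/3+o(n)$ can be partitioned into three monochromatic cycles. This is an approximate form of a conjecture of Pokrovskiy.

We give a short proof of their theorem that uses neither the regularity lemma nor the blow-up lemma. The cycles are found by counting. In a graph with sufficiently many perfect matchings, some two of them have the same colour at every vertex and together form only $o(n)$ cycles.
\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Lehel states that the vertices of a red and blue edge-coloured complete graph can be split between one red and one blue cycle. As usual in this area, the empty set, single vertices and single edges are regarded as cycles. The conjecture was proved for large graphs by {\L}uczak, R\"odl and Szemer\'edi~\cite{LRS98} and by Allen~\cite{All08}, and in full by Bessy and Thomass\'e~\cite{BT10}. Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} showed that for $r$ colours $O(r^2\log r)$ cycles suffice.

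We are concerned with host graphs of large minimum degree. Following approximate results of Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy~\cite{BBG14} and of DeBiasio and Nelsen~\cite{DN17}, Letzter~\cite{Let19} extended Lehel's statement to large $n$-vertex graphs of minimum degree $3n/4$. For more colours, see Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP21} and Di Braccio and Patel~\cite{DP26}. Pokrovskiy~\cite{Pok23} conjectured that with two colours and minimum degree $2n/3$, three cycles are enough. Allen, B\"ottcher, Lang, Skokan and Stein~\cite{ABLSS} proved the following approximate version, in which the constant $2/3$ is best possible.

\begin{theorem}\label{thm:main}
For every $\beta>0$ there is $n_0$ with the following property. If $G$ is a graph with $n\ge n_0$ vertices and minimum degree at least $(2/3+\beta)n$, and its edges are coloured red and blue, then $V(G)$ can be partitioned into three monochromatic cycles.
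\end{theorem}

The only earlier proof we know of is the one in~\cite{ABLSS}. It combines the regularity and blow-up lemmas with a long case analysis. Arras~\cite{Arr23} adapted that analysis to an Ore-type condition, but his cycles may miss $o(n)$ vertices.

We give a much shorter, elementary proof of Theorem~\ref{thm:main}. The only results that we use without proof are Chernoff's bound and the Hamiltonicity criteria of P\'osa and of Moon and Moser.

\subsection*{Organization}
Section~\ref{sec:outline} describes the argument and its sources, and Section~\ref{sec:prelim} collects basic tools. In Section~\ref{sec:main} we state three lemmas and deduce Theorem~\ref{thm:main}. The lemmas are proved in Sections~\ref{sec:components}, \ref{sec:embedding} and~\ref{sec:extremal}. We close with some remarks in Section~\ref{sec:remarks}.

\section{Proof outline}\label{sec:outline}

We keep the general plan of~\cite{ABLSS}: either there are three monochromatic components whose union satisfies a robust Hall-type condition, or the colouring has a special form. Our obstacles are a variant of the contracting sets of~\cite{ABLSS}, and two of our three special forms correspond to the extremal colourings identified there. Several degree estimates in Section~\ref{sec:components}, and the argument of Section~\ref{sec:typeb}, are also adapted from that paper. The savings come from three changes.

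First, we select components by starting from \emph{all} those with more than a third of the vertices. There are at most four of these, and what they lack is easy to describe (Claims~\ref{cla:obstacle} and~\ref{cla:disjoint}).

Second, we pass from components to cycles by counting. Suppose that an $n$-vertex graph has $(cn)^{n/2}$ perfect matchings and that each edge carries one of three labels. By the pigeonhole principle, some $(cn/9)^{n/2}$ of the matchings agree in the label at every vertex. Any two of these partition the vertex set into cycles with one label each, and for some two there are only $o(n)$ cycles. We insert these into three short cycles prepared in advance. No vertices are left over and there are no clusters to balance.

Third, in the hardest extremal case there are four natural ways to place the cycles. We show by averaging that one of them succeeds. As a result the bridges of~\cite{ABLSS}, and the case distinctions that they cause, are not needed.

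Several further ingredients are known techniques. Working with well-connected monochromatic subgraphs of $G$ itself follows DeBiasio and Nelsen~\cite{DN17}. Lemma~\ref{lem:partition} is a form of the decomposition into cut-dense subgraphs; see~\cite{CFS14} and~\cite[Lemma~3.13]{Pok24}. Our expanders are a variant of the robust expanders of K\"uhn, Osthus and Treglown~\cite{KOT10}. Comparing numbers of matchings along short alternating paths appears in~\cite{JS89}, and for robust expanders in~\cite{CP17,GJ23}. The observation that an abundance of $2$-factors forces one with few cycles is used, for example, by Frieze and Krivelevich~\cite{FK05}. The insertion step is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A \emph{coloured graph} is a graph in which every edge is red or blue. Its \emph{monochromatic components}, or simply \emph{components}, are the components of its spanning red subgraph and of its spanning blue subgraph. So every vertex lies in one component of each colour. In expressions such as $|K|$, $S\subset K$ and $K\cap K'$, a component stands for its vertex set.

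For vertex sets $S,U$ of a graph $H$, which may overlap, $e_H(S,U)$ is the number of pairs $(s,u)\in S\times U$ with $su\in E(H)$. If $S$ and $U$ are disjoint, $H[S,U]$ is the bipartite graph between them. We write $a\ll b$ if $a>0$ is sufficiently small in terms of $b$. All constants implicit in $O(\cdot)$ are absolute. We use Chernoff's bound in the following form: a binomial random variable with mean $\lambda$ is smaller than $\lambda/2$ with probability at most $e^{-\lambda/8}$.

\subsection{Hamiltonicity}

\begin{theorem}[P\'osa~\cite{Pos62}]\label{thm:posa}
A graph on $N\ge3$ vertices is Hamiltonian if, for every integer $1\le k<N/2$, fewer than $k$ of its vertices have degree at most $k$.
\end{theorem}

\begin{theorem}[Moon and Moser~\cite{MM63}]\label{thm:mm}
A bipartite graph with two classes of size $N\ge2$ is Hamiltonian if, for every integer $1\le k\le N/2$, each class has fewer than $k$ vertices of degree at most~$k$.
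\end{theorem}

\subsection{Connectivity and expansion}
For real $k>0$, a graph is \emph{$k$-connected} if it has at least $k+1$ vertices and remains connected whenever fewer than $k$ vertices are deleted. Such a graph has minimum degree at least $k$. It remains $k$-connected if we add a vertex with at least $k$ neighbours.

\begin{lemma}[Partition lemma]\label{lem:partition}
Let $0<\eps\le1/2$. The vertex set of any $n$-vertex graph $F$ has a partition such that at most $\eps n^2$ edges join different parts, and $F[P]$ is $\eps|P|$-connected for every part $P$ with $|P|\ge2$.
\end{lemma}
\begin{proof}
Choose the partition to minimize the number of edges between parts plus $\eps\sum_P|P|^2$. Comparing with the trivial partition gives the first property. Splitting a part $P$ into $A$ and $P\sm A$ does not decrease the sum, so $e_F(A,P\sm A)\ge2\eps|A||P\sm A|$. If $F[P]-Z$ is disconnected and $A$ is its smallest component, then $|A||Z|\ge e_F(A,P\sm A)\ge\eps|A||P|$. Hence $|Z|\ge\eps|P|$.
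\end{proof}

\begin{lemma}[Connection lemma]\label{lem:connect}
Let $F$ be an $\eps n$-connected graph on at most $n$ vertices, and let $Z$ be a set of at most $\eps n/2$ vertices. Then any two vertices $u,v$ of $F$ are joined by a path with at most $6/\eps$ vertices and no inner vertex in $Z$.
\end{lemma}
\begin{proof}
The graph $F-(Z\sm\{u,v\})$ is connected and has minimum degree at least $\eps n/2$. None of its vertices has more than three neighbours on a shortest $u,v$-path $P$ in it. Thus $|P|\eps n/2\le3n$.
\end{proof}

\begin{definition}[Expander]
A graph $H$ on $n$ vertices is an \emph{$\eps$-expander} if $e_H(S,U)\ge\eps|S||U|$ for all $S,U\subset V(H)$ with $|S|+|U|\ge(1-\eps)n$.
\end{definition}

\section{Main lemmas and proof of the main theorem}\label{sec:main}

We first describe the components that we hope to find, and the colourings in which we may fail.

\begin{definition}[Good families]
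Let $\gamma>0$ and let $\cF$ be a family of monochromatic components of a coloured graph on $m$ vertices. An \emph{obstacle} for $\cF$ is a pair $(S,U)$ of vertex sets, not necessarily disjoint, such that $0<|S|\le|U|$ and $|S|+|U|\ge(1-\gamma)m$, and no edge of a member of $\cF$ has one end in $S$ and the other in $U$. We call $\cF$ \emph{$\gamma$-good} if
\begin{enumerate}[(i)]
\item $\cF$ has at most three members, each with at least $m/6$ vertices,
\item at least $m/3$ vertices lie in two members of $\cF$, and
\item there is no obstacle for $\cF$.
\end{enumerate}
\end{definition}

\begin{definition}[Extremal colourings]\label{def:extremal}
A coloured graph $G$ on $m$ vertices is \emph{$\gamma$-extremal} if, possibly after exchanging the colours, it is of one of the following types.
\begin{enumerate}[(a)]
\item\label{type:a} Every blue component has at most $m/3$ vertices, and at most one has $m/6$ or more.
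\item\label{type:b} There is a spanning bipartite red component whose classes $X$ and $Y$ both have size at least $(1/2-\gamma)m$. Moreover, $X$ and $Y$ are the vertex sets of two bipartite blue components.
\item\label{type:c} There are disjoint sets $A_1,\dots,A_4$ of size at least $(1/4-4\gamma)m$ such that, for every $i$, the graphs $G_i[A_i]$ and $G_i[A_i,A_{i+1}]$ have minimum degree at least $m/6$. Here indices are taken modulo~$4$, \emph{colour $i$} means red for odd $i$ and blue for even $i$, and $G_i$ is the subgraph of colour~$i$.
\end{enumerate}
\end{definition}

\begin{lemma}[Finding components]\label{lem:components}
Let $\gamma\ll\alpha$, and let $G$ be a coloured graph on $m$ vertices with $\delta(G)\ge(2/3+\alpha)m$. If $G$ is not $\gamma$-extremal, then it has a $\gamma$-good family that has at most two members or has a non-bipartite member.
\end{lemma}

The second lemma produces the cycles. It does not refer to a colouring.

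\begin{lemma}[Embedding cycles]\label{lem:embedding}
Let $1/n\ll\eps\ll1$ and $k\le3$. Let $H_1,\dots,H_k$ be $\eps n$-connected graphs whose union is an $\eps$-expander on $n$ vertices. Then there are vertex-disjoint cycles $C_i\subset H_i$, for $1\le i\le k$, that cover all but at most one vertex. If some $H_i$ is not bipartite, they can be chosen to cover all vertices.
\end{lemma}

The third lemma deals with the remaining colourings.

\begin{lemma}[Extremal cases]\label{lem:extremal}
Let $1/n\ll\gamma\ll\beta\le1/3$, and let $G$ be a coloured graph on $n$ vertices with $\delta(G)\ge(2/3+\beta)n$. Suppose that $G$ has a $\gamma$-extremal subgraph $G^*$ with at least $(1-\gamma)n$ vertices and $\delta(G^*)\ge(2/3+\beta/2)n$. For type~\ref{type:b}, suppose also that every vertex of $G$ has at least $\beta n/2$ red $G$-neighbours in $V(G^*)$. Then $V(G)$ can be partitioned into three monochromatic cycles.
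\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\beta\le1/3$. Choose $1/n_0\ll\eps\ll\gamma\ll\beta$. Apply Lemma~\ref{lem:partition} with $7\eps$ to the red subgraph and to the blue subgraph of $G$. This gives a partition of $V(G)$ into \emph{red parts} and another into \emph{blue parts}. Call a part \emph{big} if it has at least $n/7$ vertices. For a big part $P$ of colour $\chi$, take $P$ together with all vertices that have at least $\beta n/6$ neighbours of colour $\chi$ in $P$. Let $P^+$ be the graph of all edges of colour $\chi$ on this vertex set. Then $P^+$ is $\eps n$-connected.

There are at most $14$ big parts, and hence at most $469$ sets $\cP$ of one, two or three big parts. For each such set, let $H_\cP$ be the graph on $V(G)$ formed by the edges of all $P^+$ with $P\in\cP$. Whenever $H_\cP$ is not an $\eps$-expander, fix sets $S_\cP,U_\cP$ that violate the definition.

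We now clean $G$. Delete all edges of $H_\cP$ between $S_\cP$ and $U_\cP$, for each of these pairs. Delete also every edge that joins two different parts of its own colour. In total fewer than $500\eps n^2$ edges are deleted. Then delete the vertices that have lost at least $\beta n/4$ edges, of which there are at most $4000\eps n/\beta\le\gamma n/3$. The resulting graph $G^*$ has $m\ge(1-\gamma/3)n$ vertices and $\delta(G^*)\ge(2/3+\beta/2)n$. Each monochromatic component of $G^*$ lies within one part of the same colour.

\begin{claim}\label{cla:lift}
Let $\cF$ be a $\gamma$-good family in $G^*$, and let $\cP$ be the set of corresponding parts. Then these parts are big, and the graphs $P^+$ with $P\in\cP$ cover $V(G)$. Their union $H_\cP$ is an $\eps$-expander.
\end{claim}
\begin{proof}
The parts are big because $m/6\ge n/7$. At least $m/3$ vertices lie in both a red and a blue member of $\cP$, and every vertex $v$ of $G$ sends at least $\beta n/2$ edges to them. Each of these edges leads into a member of $\cP$ of its own colour. So at least $\beta n/6$ of them lead into the same member, and $\delta(H_\cP)\ge\beta n/6$.

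Suppose that $H_\cP$ is not an $\eps$-expander, and write $S=S_\cP$ and $U=U_\cP$. If $|S|\le\gamma n$, then $|U|\ge(1-2\gamma)n$ and $e_{H_\cP}(S,U)\ge|S|(\beta/6-2\gamma)n\ge\eps|S||U|$, which is false. Hence $|S|>\gamma n$, and likewise $|U|>\gamma n$. So $S\cap V(G^*)$ and $U\cap V(G^*)$ are non-empty, and their sizes sum to at least $(1-\eps-2\gamma/3)n\ge(1-\gamma)m$. All edges of $H_\cP$ between them were deleted. Thus, in some order, they form an obstacle for $\cF$, a contradiction.
\end{proof}

Suppose that $G^*$ is not $\gamma$-extremal. Take the family given by Lemma~\ref{lem:components} with $\alpha=\beta/2$. By Claim~\ref{cla:lift} we can apply Lemma~\ref{lem:embedding} to the corresponding graphs $P^+$. If one of them is not bipartite, we obtain at most three cycles that partition $V(G)$. Otherwise we obtain at most two cycles, and the uncovered vertex, if there is one, is the third.

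If $G^*$ is $\gamma$-extremal of type~\ref{type:a} or~\ref{type:c}, we apply Lemma~\ref{lem:extremal}. Finally, let $G^*$ be of type~\ref{type:b}. Its three components contain all its edges, so by the minimum degree they have no obstacle, and they form a $\gamma$-good family. As before, we are done unless the corresponding graphs $P^+$ are all bipartite. In that case consider the graph $P^+$ that contains the blue component on $X$. Each of its two classes meets $X$ in a stable set of $G^*$, and so in at most $n/3$ vertices. By the definition of $P^+$, it follows that every vertex of $G$ has at most $n/3$ blue neighbours in $X$. The same holds for $Y$. Hence every vertex of $G$ has at least $(\beta-\gamma)n\ge\beta n/2$ red neighbours in $V(G^*)$, and Lemma~\ref{lem:extremal} applies.
\end{proof}

\section{Finding components: The proof of Lemma~\ref{lem:components}}\label{sec:components}

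Every vertex has at most $(1/3-\alpha)m$ non-neighbours, itself included. We use two consequences throughout. A set of more than $(1/3-\alpha)m$ vertices contains a neighbour of every vertex, and any two vertices have more than $m/3$ common neighbours.

Call a component \emph{large} if it has more than $m/3$ vertices, and \emph{small} otherwise. Let $\cL$ be the family of large components. It has at most two members of each colour. The two components at a vertex contain its neighbourhood, so one of them is large. Hence $\cL$ covers $V(G)$, and the small components are pairwise disjoint.

\begin{claim}\label{cla:large}
If there are two large components of one colour, then all components of the other colour are large.
\end{claim}
\begin{proof}
Suppose there are two large red components. Any vertex $v$ lies outside one of them and has a neighbour $w$ in it. The edge $vw$ is blue. No vertex is joined in red to both $v$ and $w$, so all their common neighbours lie in the blue component of $v$.
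\end{proof}

\begin{claim}\label{cla:obstacle}
Let $(S,U)$ be an obstacle for $\cL$. Then $|S|>m/3$, and $S\cup U\subset Q\cup Q'$ for two distinct small components $Q,Q'$. Each of them contains more than $m/6$ vertices of $U$, an edge between $S$ and $U$, and a triangle.
\end{claim}
\begin{proof}
Put $d=|U|-(1/3-\alpha)m$. As $|U|\ge(1-\gamma)m/2$, we have $d>m/6$ and $d>|U|/3$. Every $v\in S$ sends at least $d$ edges to $U$. None of them lies in a large component, so they all lie in the unique small component at $v$. Thus $S$ is covered by small components with at least $d$ vertices of $U$ each, and there are at most two of these. If there were only one, say $Q$, then $2|Q|\ge|S|+d>2m/3$, which is impossible. So there are two, $Q$ and $Q'$.

Now $|U|\ge2d$ gives $|U|\le(2/3-2\alpha)m$, and hence $|S|>m/3$. So every vertex of $U$ has a neighbour in $S$, and $U\subset Q\cup Q'$. It follows that $|S\cap U|\ge(1-\gamma)m-2m/3>(1/3-\alpha)m$. Therefore any $v\in S\cap Q$ has a neighbour $w\in S\cap U$, and $vw$ is an edge of $Q$. Both $v$ and $w$ have degree more than $m/6\ge|Q|/2$ in $Q$, so $Q$ contains a triangle. The same applies to $Q'$.
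\end{proof}

Call a pair $\{Q,Q'\}$ \emph{critical} if it arises in this way from an obstacle for $\cL$.

\begin{claim}\label{cla:disjoint}
Distinct critical pairs have no component in common.
\end{claim}
\begin{proof}
Suppose that $\{Q,Q_1\}$ and $\{Q,Q_2\}$ arise from $(S_1,U_1)$ and $(S_2,U_2)$, where $Q_1\ne Q_2$. A vertex of $Q\cap S_1\cap S_2$ would have no neighbour in $(U_1\cap Q_1)\cup(U_2\cap Q_2)$, a set of more than $m/3$ vertices. So $Q\cap S_1\cap S_2=\emptyset$. On the other hand, $U_1$ and $U_2$ each contain more than half of $Q$, so there is a vertex in $Q\cap U_1\cap U_2$. It has no neighbour in $(S_1\cap Q_1)\cup(S_2\cap Q_2)$, so this set has at most $m/3$ vertices. Hence $|S_1|+|S_2|\le|Q|+m/3\le2m/3$, contrary to Claim~\ref{cla:obstacle}.
\end{proof}

A critical pair covers at least $(1-\gamma)m/2$ vertices, so there are at most two critical pairs. An obstacle for a family $\cF\supseteq\cL$ is also an obstacle for $\cL$. So, by Claim~\ref{cla:obstacle},
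\begin{equation}\label{eq:hit}
\text{a family $\cF\supseteq\cL$ that contains a member of each critical pair has no obstacle.}
\end{equation}
We distinguish four cases according to the size of $\cL$.

\subsection{Case 1: One large component}
This component $R$ is spanning, and we may assume it is red. If there is a critical pair, choose two components from the critical pairs, including at least one from each pair. They are not bipartite and have more than $m/6$ vertices each. By~\eqref{eq:hit}, they form a $\gamma$-good family with $R$.

If there is no critical pair, then $\{R\}$ has no obstacle. In particular $R$ is not bipartite, since its larger class $X$ would give the obstacle $(X,X)$. If two blue components have at least $m/6$ vertices each, they form a $\gamma$-good family with $R$. Otherwise $G$ is of type~\ref{type:a}.

\subsection{Case 2: Two large components}
By Claim~\ref{cla:large}, they are a red component $R$ and a blue component $B$. We have $|R\cap B|>m/3$. This is clear if one of them is spanning. Otherwise pick $v\notin B$ and $w\notin R$. Since $R\cup B=V(G)$, all neighbours of $v$ lie in $R$ and all neighbours of $w$ lie in $B$. So their common neighbours lie in $R\cap B$.

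Small components avoid $R\cap B$, so there is at most one critical pair. If there is none, $\cL$ is $\gamma$-good and has two members. Otherwise, adding one member of the critical pair to $\cL$ gives a $\gamma$-good family with a non-bipartite member.

\subsection{Case 3: Three large components}
By Claim~\ref{cla:large}, we may assume that they are a spanning red component $R$ and two blue components $B_1,B_2$. The small components cover fewer than $m/3$ vertices, so there is no critical pair and $\cL$ is $\gamma$-good. We are done unless $R$, $B_1$ and $B_2$ are all bipartite, so assume that they are.

Let $X,Y$ be the classes of $R$, with $|X|\ge m/2$. All edges inside $X$ or $Y$ are blue. As $Y$ cannot contain both $B_1$ and $B_2$, we may assume that $B_1$ meets $X$. Every vertex has more than $m/6$ neighbours in $X$. So $B_1$ has an edge inside $X$, and since its ends have no common neighbour in $X$, we get $|B_1\cap X|>m/3$. Every vertex of $X$ therefore has a neighbour in $B_1\cap X$, and $X\subset B_1$. Then $B_2\subset Y$, and every vertex of $Y$ has a neighbour in $B_2$. Thus $B_1$ and $B_2$ have vertex sets $X$ and~$Y$.

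If $\{R,B_1\}$ has no obstacle, it is $\gamma$-good and we are done. So let $(S,U)$ be an obstacle. The classes of $B_1$ and $B_2$ are stable in $G$, and so have at most $m/3$ vertices. Hence $\delta(R)\ge(1/3+\alpha)m$, which gives $|U|\le(2/3-\alpha)m$ and $|S|>m/3$. Every vertex of $U$ is thus joined to $S$, necessarily by an edge of $B_2$. So $|Y|\ge|U|\ge(1-\gamma)m/2$, and $G$ is of type~\ref{type:b}.

\subsection{Case 4: Four large components}
By Claim~\ref{cla:large} there are no other components. Each red component meets each blue one, since some edge joins a vertex of the first to a vertex of the second, and one of its ends lies in both. So we can partition $V(G)$ into non-empty sets $A_1,\dots,A_4$ and name the components $K_1,\dots,K_4$ so that $K_i$ has vertex set $A_i\cup A_{i+1}$. Indices are taken modulo~$4$, and the colours of the $K_i$ alternate. All edges between $A_i$ and $A_{i+1}$ lie in $K_i$. There are no edges between $A_i$ and $A_{i+2}$, so
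\[
|A_i|\le(1/3-\alpha)m\quad\text{for every $i$.}
\]
In particular, each vertex of $A_i$ has neighbours in all three of $A_{i-1}$, $A_i$ and $A_{i+1}$.

The graph $G[A_i,A_{i+1}]$ is connected. Otherwise take two of its edges $ab$ and $a'b'$ that are not linked by a path, with $a,a'\in A_i$. Then $a,a'$ have no common neighbour in $A_{i+1}$, and $b,b'$ have none in $A_i$. So the degrees of these four vertices in $G$ sum to at most $2m+|A_i|+|A_{i+1}|<8m/3$, which is impossible. Since $A_i$ contains an edge, it follows that $K_{i-1}$ or $K_i$ is not bipartite, for every $i$. Hence any three of the components include a non-bipartite one. We may therefore assume that each of the families $\cL\sm\{K_i\}$ has an obstacle, as otherwise it is $\gamma$-good.

Write $N_j(S)$ for the set of vertices joined to $S$ by an edge of $K_j$. Let $(S,U)$ be an obstacle for $\cL\sm\{K_i\}$. Every vertex of $S$ has a neighbour in $U$, so $S\subset K_i$. The sets $N_{i-1}(S\cap A_i)$ and $N_{i+1}(S\cap A_{i+1})$ are disjoint and avoid $U$, so their sizes sum to at most $|S|+\gamma m$. Hence there is a non-empty set $S_i$ such that
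\begin{align}
&S_i\subset A_i\quad\text{and}\quad|N_{i-1}(S_i)|\le|S_i|+\gamma m,\quad\text{or}\label{eq:left}\\
&S_i\subset A_{i+1}\quad\text{and}\quad|N_{i+1}(S_i)|\le|S_i|+\gamma m.\label{eq:right}
\end{align}

If~\eqref{eq:left} holds, then $A_{i-1}\subset N_{i-1}(S_i)$. Indeed, a vertex of $A_{i-1}$ with no neighbour in $S_i$ would give $|S_i|\le(1/3-\alpha)m-|A_{i+1}|$. Any vertex of $S_i$ shows that $|N_{i-1}(S_i)|\ge(2/3+\alpha)m-|A_i|-|A_{i+1}|$. Together these bounds contradict~\eqref{eq:left}. So~\eqref{eq:left} implies
\begin{equation}\label{eq:chain}
|A_{i-1}|+|N_{i-1}(S_i)\cap A_i|\le|S_i|+\gamma m\le|A_i|+\gamma m.
\end{equation}
By symmetry, \eqref{eq:right} implies $|A_{i+2}|\le|S_i|+\gamma m$.

Suppose that $A_i$ contains both $S_{i-1}$ and $S_i$. Then
\[
|S_{i-1}|+|S_i|\ge|A_{i+1}|+|A_{i-1}|-2\gamma m>m/3>|A_i|,
\]
so the two sets share a vertex. Its degree is at most $|N_i(S_{i-1})|+|N_{i-1}(S_i)|\le2|A_i|+2\gamma m<2m/3$, a contradiction. So either~\eqref{eq:left} holds for all $i$, or~\eqref{eq:right} holds for all $i$. Reversing the cyclic order if necessary, we assume the former.

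By~\eqref{eq:chain}, the sizes of the $A_i$ differ by at most $3\gamma m$. Hence $|A_i|\ge(1/4-3\gamma)m$, and~\eqref{eq:chain} also gives $|S_i|\ge(1/4-4\gamma)m$ and $|N_{i-1}(S_i)\cap A_i|\le4\gamma m$. A vertex $v\in S_i$ has at most $(1/12-\alpha+3\gamma)m$ non-neighbours outside $A_{i+2}$. So it has at least $(1/6+\alpha-7\gamma)m$ neighbours in each of $S_{i-1}$, $S_i$ and $S_{i+1}$. All but at most $4\gamma m$ of its edges to $S_i$ lie in $K_i$. Thus $S_1,\dots,S_4$ show that $G$ is of type~\ref{type:c}. This proves Lemma~\ref{lem:components}.\qed

\section{Embedding cycles: The proof of Lemma~\ref{lem:embedding}}\label{sec:embedding}

We need two counting lemmas. The first shows that expanders have many perfect matchings.

\begin{lemma}[Many matchings]\label{lem:many}
Let $1/N\ll c\ll\eps<1$ with $N$ even. Then every $\eps$-expander $H$ on $N$ vertices has at least $(cN)^{N/2}$ perfect matchings.
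\end{lemma}
\begin{proof}
Let $V=V(H)$ and $h=N/2$. A \emph{pairing} is a partition $\pi$ of $V$ into pairs, and $\pi(x)$ denotes the partner of $x$. A \emph{defect} of $\pi$ is a pair that is not an edge of $H$. Let $a_j$ be the number of pairings with at most $j$ defects.

Fix a pairing $\pi$ with a defect $uv$. Starting from $S_0=\{u\}$, let $T_i$ be the set of vertices with at least $\eps|S_i|$ neighbours in $S_i$, and let $S_{i+1}=\pi(T_i)$. If $T_i\ne V$, then $e_H(S_i,V\sm T_i)<\eps|S_i||V\sm T_i|$, so expansion gives $|T_i|>|S_i|+\eps N$. As $u\notin T_0$, the first index $\ell$ with $T_\ell=V$ satisfies $1\le\ell\le1/\eps$. Moreover, $|S_i|\ge\eps N$ for $1\le i\le\ell$.

Put $x_{\ell+1}=v\in T_\ell$. For $i=\ell,\dots,1$ in turn, choose a neighbour $y_i\in S_i$ of $x_{i+1}$, and put $x_i=\pi(y_i)\in T_{i-1}$. We require that $y_i$ differs from $u$, $v$ and all vertices chosen earlier, which leaves at least $\eps^2N/2$ choices at each step. Note that $x_1\in T_0$ is adjacent to $u$. Now replace the pairs $uv,x_1y_1,\dots,x_\ell y_\ell$ by the edges $ux_1,y_1x_2,\dots,y_\ell x_{\ell+1}$. The result is a pairing $\pi'$ with fewer defects. We call this operation a \emph{switching} and give it weight $N^{-\ell}$.

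The switchings that start from a given pairing with exactly $j$ defects have total weight at least $j(\eps^2/2)^{1/\eps}$. A switching is determined by $\pi'$ and the sequence $(u,y_1,\dots,y_\ell)$. So the switchings that end in a given pairing have total weight at most $N/\eps$. With $C=\eps^{-1}(2/\eps^2)^{1/\eps}$, double counting gives $a_j-a_{j-1}\le(CN/j)a_{j-1}$. Hence $a_j\le(2CN/j)a_{j-1}$ for $1\le j\le h$. Since $a_h=1\cdot3\cdots(N-1)\ge h!\ge(h/e)^h$, we conclude that
\[
a_0\ge\frac{h!\,a_h}{(2CN)^h}\ge\Big(\frac{N}{8e^2C}\Big)^h.\qedhere
\]
\end{proof}

The second lemma turns many matchings into few cycles.

\begin{lemma}[Few cycles]\label{lem:few}
Let $c,\rho>0$ and let $N$ be even with $N^{2\rho}>18/c$. Let $H$ be a graph on $N$ vertices with at least $(cN)^{N/2}$ perfect matchings, and give each edge one of three labels. Then $V(H)$ can be partitioned into at most $\rho N$ subgraphs, each of which is a single edge or a cycle of length at least four whose edges all have the same label.
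\end{lemma}
\begin{proof}
Let $h=N/2$. A perfect matching assigns to each vertex the label of the edge that covers it. There are $3^N=9^h$ possible assignments, so some family $\mathcal M$ of at least $(cN/9)^h$ perfect matchings gives the same one. Fix $M\in\mathcal M$. For each $M'\in\mathcal M$, every component of the graph $M\cup M'$ is a single edge or an even cycle, and all its edges have the same label.

We bound the number of $M'$ for which there are more than $\rho N$ components. Reveal $M'$ as follows. Start at the first unvisited vertex $s$ in some fixed order and follow its $M$-edge. Then reveal the $M'$-partner of the current vertex. If it is $s$, a component is complete and we start again. Otherwise follow the $M$-edge of the new vertex and continue. There are $h$ steps of revealing, and at most $2^h$ possibilities for the set of steps that complete a component. Given this set, each of these steps has one outcome and each other step has at most $N$. So the number of such $M'$ is at most $2^hN^{h-\rho N}<(cN/9)^h$. Some $M'\in\mathcal M$ therefore gives at most $\rho N$ components.
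\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Choose $1/n\ll\sigma\ll\mu\ll\eps$, and let $H$ be the union of the $H_i$. For an edge $xy$ of $H_i$, call an ordered pair $(a,b)$ a \emph{slot} for $(x,y)$ in $H_i$ if $xa$, $ab$ and $by$ are edges of $H_i$. Call $xy$ \emph{insertable} in $H_i$ if there are at least $\mu n^2$ such slots. This does not depend on the order of $x$ and~$y$.

Fix $x\in V(H_i)$, and let $Y$ be the set of neighbours $y$ of $x$ in $H_i$ for which $xy$ is not insertable. Counting the slots $(a,b)$ for $(x,y)$ with $a,y\in Y$, and using the Cauchy--Schwarz inequality, we get
\[
\mu n^2|Y|\ge\sum_{b\in V(H_i)}|N_{H_i}(b)\cap Y|^2\ge(\eps n|Y|)^2/n.
\]
Hence $|Y|\le\mu n/\eps^2\le\eps n/18$. So at each vertex, all but at most $\eps n/6$ edges of $H$ are insertable in some $H_i$.

\smallskip\noindent\emph{Three short cycles.}
If one of the graphs, say $H_1$, is not bipartite, reserve a shortest odd cycle $D$ in $H_1$ and fix an edge $f$ of $D$. By Lemma~\ref{lem:connect}, a breadth-first search tree of $H_1$ has at most $6/\eps$ layers. Some edge lies within a layer, so $|D|\le12/\eps$.

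Let $t=\lceil\sigma n\rceil$. For each $i$, choose $t$ ordered pairs of distinct vertices of $H$, one after another, each uniformly at random among the vertices not yet reserved or chosen. Let $M_i$ consist of those of the $t$ pairs that are edges of $H_i$. At most $7\sigma n$ vertices are ever unavailable. So if $xy$ is insertable in $H_i$, then each of the $t$ pairs is a slot for $(x,y)$ with probability at least $\mu-14\sigma\ge\mu/2$, whatever the earlier choices were. By Chernoff's bound and a union bound over at most $3n^2$ triples $(i,x,y)$, we can fix an outcome in which
\begin{equation}\label{eq:slots}
\text{$M_i$ contains at least $\mu\sigma n/4$ slots for $(x,y)$ whenever $xy$ is insertable in $H_i$.}
\end{equation}

Use Lemma~\ref{lem:connect} repeatedly to join the edges of $M_i$ into a cycle $C_i\subset H_i$, including $f$ in $C_1$ if $D$ exists. The inner vertices of each connecting path are chosen to avoid everything reserved, chosen or used before. This is possible because only $O(\sigma n/\eps)$ vertices are involved in total. If the number of vertices outside the cycles $C_i$ is odd and $D$ exists, replace $f$ by the path $D-f$, which adds an odd number of vertices to $C_1$. If this number is odd and $D$ does not exist, discard one vertex outside the cycles. The set $V'$ of remaining vertices has even size $N\ge(1-\eps/2)n$.

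\smallskip\noindent\emph{Covering the rest.}
Let $H'$ be the graph on $V'$ whose edges are those insertable in some $H_i$, and label each edge with one such $i$. Then $H'$ is an $(\eps/2)$-expander. Indeed, let $S,U\subset V'$ satisfy $|S|\le|U|$ and $|S|+|U|\ge(1-\eps/2)N$. Then $|S|+|U|\ge(1-\eps)n$ and $|U|\ge n/3$, so
\[
e_{H'}(S,U)\ge\eps|S||U|-|S|\eps n/6\ge\eps|S||U|/2.
\]
By Lemmas~\ref{lem:many} and~\ref{lem:few}, we can partition $V'$ into at most $\mu\sigma n/4$ edges and cycles of $H'$, each with a single label. One with label $i$ has a spanning path $P\subset H_i$ whose ends $x,y$ form an insertable edge of $H_i$. By~\eqref{eq:slots} we can greedily assign to each such path its own slot $(a,b)\in M_i$. Replacing each assigned edge $ab$ of $C_i$ by the path $aPb$ gives the required cycles.
\end{proof}

\section{Extremal cases: The proof of Lemma~\ref{lem:extremal}}\label{sec:extremal}

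Let $V_0=V(G)\sm V(G^*)$, so that $|V_0|\le\gamma n$. We treat the three types of Definition~\ref{def:extremal} in turn.

\subsection{Case 1: A colouring of type~\ref{type:a}}
Let $B$ be a largest blue component of $G^*$, so $|B|\le n/3$. The vertices of $B$ have red degree at least $(1/3+\beta/2)n$, and the other vertices of $G^*$ have red degree at least $(1/2+\beta/2)n$. Let $W\subset V_0$ be the set of vertices with red degree less than $\beta n/2$ in $G$. Any two of them have at least $n/3$ common blue neighbours. So we can greedily find a blue cycle $C$ that contains $W$ and has at most $2|W|$ vertices.

In the red subgraph of $G-V(C)$, the vertices of $V_0$ have degree more than $\gamma n\ge|V_0|$. Those of $B$ have degree more than $(1/3+\gamma)n\ge|V_0\cup B|$, and all others have degree more than $n/2$. By Theorem~\ref{thm:posa} this graph is Hamiltonian, so two cycles suffice.

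\subsection{Case 2: A colouring of type~\ref{type:b}}\label{sec:typeb}
The sizes of $X$ and $Y$ lie between $(1/2-2\gamma)n$ and $(1/2+2\gamma)n$. So every vertex of $G^*$ has at least $(1/6+\beta/4)n$ blue neighbours in $G^*$. The classes of the two blue components are stable in $G^*$, and so have at most $n/3$ vertices. Hence any two vertices of the same class have at least $\beta n/2$ common blue neighbours in $G^*$, and every vertex of $G^*$ has at least $n/3$ red neighbours in $G^*$.

By assumption, each vertex of $V_0$ has at least $\beta n/4$ red neighbours in one of $X$ and $Y$. Add it to the other set. This gives a partition $X',Y'$ of $V(G)$. By symmetry we may assume that $s=|X'|-|Y'|\ge0$, and we have $s\le4\gamma n$.

Our first cycle is blue and consists of $2\lfloor s/2\rfloor$ vertices of $X$. For $s\ge2$, we find it by greedily building a path on $2\lfloor s/2\rfloor-1$ vertices in $G^*[X]$ and adding a common neighbour of its ends. The second cycle is one further vertex of $X$ if $s$ is odd, and is empty otherwise. The red edges between the remainder of $X'$ and $Y'$ form a balanced bipartite graph. In it, the vertices of $V_0$ have degree more than $\gamma n\ge|V_0|$, and all others have degree more than $n/4$. Theorem~\ref{thm:mm} gives the third cycle.

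\subsection{Case 3: A colouring of type~\ref{type:c}}
Each $A_i$ has $(1/4\pm O(\gamma))n$ vertices, and the set $W=V(G)\sm\bigcup_iA_i$ has $O(\gamma n)$ vertices. The graphs $G_i[A_i]$ and $G_i[A_i,A_{i+1}]$ have minimum degree at least $n/7$.

Call $w\in W$ \emph{$j$-inner} if it has at least $n/30$ neighbours of colour $j$ in $A_j$, and \emph{$j$-outer} if it has at least $n/30$ neighbours of colour $j$ in $A_{j+1}$. Since $2(1/4-1/15)>1/3$, the vertex $w$ has at least $n/15$ neighbours in each of at least three of the sets $A_j$. So
\begin{equation}\label{eq:three}
\text{for all but at most one $j$, the vertex $w$ is $j$-inner or $(j-1)$-outer.}
\end{equation}

For a suitable $i$, one cycle will alternate between $A_i$ and $A_{i+1}$, and the other two will lie mostly within $A_{i-1}$ and $A_{i-2}$. The cycle on $A_{i-1}$ can take up spare vertices of $A_i$, so the only danger is that $A_i$ is too small. We measure how many vertices of $A_i$ it costs to cover $w\in W$. Using the first line that applies, set
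\[
c_i(w)=\begin{cases}
-1&\text{if $w$ is $i$-outer,}\\
0&\text{if $w$ is $(i-1)$-inner, $(i-2)$-inner or $(i-2)$-outer,}\\
1&\text{if $w$ is $i$-inner,}\\
2&\text{if $w$ is $(i-1)$-outer.}
\end{cases}
\]
Some line applies, by~\eqref{eq:three} for $j\in\{i-1,i\}$.

\begin{claim}\label{cla:cost}
Every $w\in W$ satisfies $c_1(w)+c_2(w)+c_3(w)+c_4(w)\le0$.
\end{claim}
\begin{proof}
Suppose that $c_i(w)>0$. Then $w$ is neither $(i-1)$-inner nor $(i-2)$-outer, so $j=i-1$ is the exception in~\eqref{eq:three}. In particular, no other term of the sum is positive. As $w$ is not $(i+2)$-inner, \eqref{eq:three} shows that it is $(i+1)$-outer, so $c_{i+1}(w)=-1$. If $c_i(w)=2$, then $w$ is also $(i-1)$-outer, so $c_{i-1}(w)=-1$ as well.
\end{proof}

By Claim~\ref{cla:cost}, the four numbers $s_i=|A_i|-|A_{i+1}|-\sum_{w\in W}c_i(w)$ have a non-negative sum. After rotating the indices, and exchanging the colours if necessary, we may assume that $s_3\ge0$. Note that $s_3=O(\gamma n)$. Let $W_k=\{w\in W:c_3(w)=k\}$.

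For $j\in\{1,2\}$, a \emph{$j$-piece} is a path of colour $j$ on one or three vertices outside $A_j$, whose ends have at least $n/30$ common neighbours of colour $j$ in $A_j$. A $j$-inner vertex is a $j$-piece, and so is a vertex of $A_{j+1}$. A $j$-outer vertex forms a $j$-piece with any two of its neighbours of colour $j$ in $A_{j+1}$, because $2/7-1/4>1/30$.

We greedily choose disjoint pieces as follows. Each vertex of $W_0$ becomes a $1$-piece or a $2$-piece, either alone or with two vertices of $A_2$. Each vertex of $W_2$ forms a $2$-piece with two vertices of $A_3$. Finally, $s_3$ further vertices of $A_3$ become $2$-pieces on their own. There are $O(\gamma n)$ pieces. Let $A_j'$ be the set of vertices of $A_j$ that lie in no piece.

For $j\in\{1,2\}$, add to $G_j[A_j']$ one new vertex for each chosen $j$-piece. Join it to those vertices of $A_j'$ that are adjacent in colour $j$ to both ends of the piece. This graph has at most $(1/4+O(\gamma))n$ vertices. The old vertices have degree at least $(1/7-O(\gamma))n$, and the $O(\gamma n)$ new ones have degree at least $(1/30-O(\gamma))n$. By Theorem~\ref{thm:posa} it has a Hamilton cycle. This expands to a cycle of colour $j$ that covers exactly $A_j'$ and the chosen $j$-pieces.

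The vertices still uncovered are those of $X=A_3'\cup W_{-1}$ and $Y=A_4\cup W_1$, and
\[
|X|-|Y|=|A_3|-2|W_2|-s_3+|W_{-1}|-|A_4|-|W_1|=0.
\]
In $G_3[X,Y]$, the $O(\gamma n)$ vertices from $W$ have degree at least $(1/30-O(\gamma))n$. All others have degree at least $(1/7-O(\gamma))n>|X|/2$. Theorem~\ref{thm:mm} gives the third cycle. This proves Lemma~\ref{lem:extremal}.\qed

\section{Concluding remarks}\label{sec:remarks}

The constants $\gamma$, $\eps$, $\mu$ and $\sigma$ can all be taken polynomial in $\beta$, and in Lemma~\ref{lem:many} we have $\log(1/c)=O(\eps^{-1}\log\eps^{-1})$. The strongest demand on $n$ is the inequality $N^{2\rho}>18/c$ of Lemma~\ref{lem:few}, with $\rho=\mu\sigma/4$. So Theorem~\ref{thm:main} holds with $n_0=\exp(\beta^{-O(1)})$, whereas the regularity lemma leads to a bound of tower type.

Our argument needs the term $\beta n$, and it does not settle Pokrovskiy's conjecture for minimum degree exactly $2n/3$. On the other hand, the proof of Lemma~\ref{lem:embedding} works for any fixed number of graphs $H_i$ once the constants are adjusted. It may therefore be of use for lower minimum degrees or for more colours.

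\end{document}
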